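# The second Novikov–Shubin invariant: commuting networks and polynomially growing automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to a finitely presented group a number, its depth, which measures how the conjugates of an element are linked by commutation. A group of depth at most $n$ has second Novikov–Shubin invariant $\alpha_2\ge 2/(n+1)$. Hence the Lott–Lück positivity conjecture and the determinant class condition hold for closed 4-manifolds with fundamental group of finite depth.

For the mapping torus of a free group automorphism with polynomial growth of degree $d\ge1$ we prove that $\alpha_2=2/(d+1)$. The bound is therefore sharp for every $n$, and the Novikov–Shubin invariants of closed 4-manifolds are not bounded away from zero.

## 0. Introduction

This paper studies the second Novikov–Shubin invariant of a finitely presented group. We bound it from below for a large class of groups, and we compute it for the mapping tori of all polynomially growing automorphisms of free groups.

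Burghelea, Friedlander, Kappeler and McDonald [BFKM] proved that $L_2$-analytic and $L_2$-Reidemeister torsion agree for closed manifolds of determinant class. This hypothesis holds when the Novikov–Shubin invariants are positive, and Lott and Lück [LL] conjectured that they always are. It also holds for sofic fundamental groups [ES], but the determinant inequality used there is false for general groups [OA].

Positivity fails for general matrices over integral group rings ([Gr], cf. also [KV]). Such a matrix can be built into the third boundary map of a finite complex. The first two boundary maps of a universal covering, however, are governed by the fundamental group. One always has $\alpha_1\geq1$ [Lü, Theorem 2.55]. By Poincaré duality, the conjecture in dimension four is therefore a question about the group invariant $\alpha_2$.

We fix the notation. Let $X$ be a finite connected CW complex with fundamental group $G$, and let $D$ be the matrix over $\mathbb ZG$ of the second boundary map of $\tilde X$. Put
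$$F(\lambda)=\operatorname{tr}1_{(0,\lambda]}(|D|),\qquad \alpha_2(G)=\liminf_{\lambda\to0}\frac{\log F(\lambda)}{\log\lambda},$$
with $\alpha_2=\infty$ if $F$ vanishes near $0$. This is the normalization of [Lü], and it is twice that of [BFKM]. The invariant depends only on $G$ and does not change on passing to a subgroup of finite index [Lü, Theorem 2.55].

**Definition.** Define equivalence relations $\sim_n$, $n\ge1$, on the set of elements of infinite order of $G$.

(D1) $\sim_1$ is generated by the pairs $(g,h)$ for which some nonzero powers of $g$ and $h$ commute.

(D2) $\sim_{n+1}$ is generated by the pairs $(g,t)$ with $gtg^{-1}\sim_n t$.

The group $G$ has *depth at most $n$* if there is an element $t$ of infinite order with $xtx^{-1}\sim_nt$ for all $x\in G$.

These relations are invariant under conjugation, and $\sim_n$ implies $\sim_{n+1}$. Elements which are equivalent in a subgroup are equivalent in $G$.

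**Theorem 1.** *If $G$ is finitely presented and has depth at most $n$, then*
$$\alpha_2(G)\ge\frac{2}{n+1}.$$

**Corollary 1.** *A closed manifold of dimension four whose fundamental group has finite depth has positive Novikov–Shubin invariants. In particular it is of determinant class.*

We add three remarks.

1) If $G$ is generated by elements from a single $\sim_n$-class, it has depth at most $n$. Thus mapping class groups of genus at least two and Artin groups with connected defining graph have depth one. Higman's group has depth at most two. The definition is modelled on the algebraic networks of Behrstock, Druţu and Mosher [BDM].

2) A finitely generated torsion-free group with a wq-normal infinite cyclic subgroup $\langle t\rangle$, in the sense of [PT], has finite depth. To see this, let $K_n$ be the stabilizer of the $\sim_n$-class of $t$ and put $K=\bigcup K_n$. If $u\ne1$ and $x^{-1}ux$ lie in $K_n$, both are $\sim_{n+1}$-equivalent to $t$, so $x\in K_{n+1}$. Hence $K$ is malnormal, and wq-normality gives $K=G$. By finite generation, $G=K_n$ for some $n$. So Theorem 1 is a quantitative form of the vanishing of the first $L_2$-Betti number of such groups [PT].

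3) The content of Theorem 1 lies in the exponent. Estimates of Hölder type, such as those used for exact sequences in [LL] and [LRS], give only $\alpha_2\geq1/n$ in our argument.

Our main result shows that the exponent is optimal. Let $\mathbb F$ be a finitely generated free group, and let $\|x\|$ denote cyclically reduced length. An automorphism $\phi$ of $\mathbb F$ has *polynomial growth of degree $d$* if $d$ is the least nonnegative integer such that $\|\phi^N(x)\|=O(N^d)$ for every $x\in\mathbb F$.

**Theorem 2.** *Let $\mathbb F$ have rank at least two, and let $\phi$ have polynomial growth of degree $d$. Then*
$$\alpha_2(\mathbb F\rtimes_\phi\mathbb Z)=\frac{2}{\max(d,1)+1}.$$

The hydra groups of Dison and Riley [DR] are the one-relator CAT(0) groups
$$H_k=\langle a_1,\dots,a_k,t\mid t^{-1}a_1t=a_1,\ t^{-1}a_it=a_ia_{i-1}\ \ (2\le i\le k)\rangle .$$

**Corollary 2.** *For $k\ge2$ the group $H_k$ has depth $k-1$, and $\alpha_2(H_k)=2/k$. Let $M$ be a closed Riemannian manifold with fundamental group $H_k$; such manifolds exist in every dimension at least four. Then the von Neumann trace of $e^{-\tau\Delta_1}$ on $\tilde M$ is $O(\tau^{-\beta})$ as $\tau\to\infty$ for every $\beta<1/k$, and for no $\beta>1/k$.*

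On functions the corresponding exponent is at least $1/2$ for every infinite group. We know of no earlier example of a finitely presented group with $\alpha_2<1$.

For $d\geq1$ the groups in Theorem 2 have divergence of degree $d+1$ by Macura [Ma] and are thick of order $d$ by Hagen [Ha]. So for them $\alpha_2$ is two divided by the degree of divergence. The same exponents occur in free probability, in the integrability of powers of a quotient of free circular elements (Haagerup–Schultz [HS]). No freeness is available here.

These results do not settle the Lott–Lück conjecture in dimension four. Theorem 1 says nothing about groups of infinite depth, such as non-elementary hyperbolic groups, and Theorem 2 does not cover exponential growth. Theorem 2 does show that no proof of the conjecture can give an exponent independent of the group.

The proofs use chains with coefficients in the algebra of affiliated operators, as in [PT]. An element $g$ of infinite order determines a ray to infinity. The difference of two rays is a cycle, and we measure the rate at which the singular values of its filling blow up. Each step in (D2) multiplies a filling by $(1-g)^{-1}$. This operator has rate $1$, but it raises the rate of the filling by at most $1/2$. For a suitable element acting hyperbolically on a tree, the increase is exactly $1/2$.

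Section 1 collects facts on singular values and proves the upper estimate. Section 2 introduces rays and proves Theorem 1. Section 3 contains the lower estimates. In section 4 we apply them to triangular graph maps, and in section 5 we prove Theorem 2.

## 1. Singular values of affiliated operators

### 1.1 The order of a matrix

Let $\mathcal N(G)$ be the group von Neumann algebra and $\mathcal U(G)$ the algebra of affiliated operators [Lü, Chapter 8]. The trace is extended to matrices without normalization. For $V\le G$ we regard $\mathcal U(V)$ as a subalgebra of $\mathcal U(G)$. The *rank* of a matrix $T$ over $\mathcal U(G)$ is the trace of its support. Its singular values are
$$\mu_s(T)=\inf\{\lambda\ge0:\operatorname{tr}1_{(\lambda,\infty)}(|T|)\le s\},\qquad s>0.$$
They do not increase with $s$, vanish for $s\ge\operatorname{rank}T$, and are monotone in $T^*T$. By [FK, §2],
$$\mu_{s+s'}(T+T')\le\mu_s(T)+\mu_{s'}(T'),\quad \mu_s(ATB)\le\|A\|\,\mu_s(T)\,\|B\|,\quad \|T\|_p^p=\int_0^\infty\mu_s(T)^p\,ds. \tag{1.1}$$
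In particular $\mu_s(T)\le s^{-1/2}\|T\|_2$.

**Definition 1.1.** The *order* of $T$ is $w(T)=\inf\{a>0:\mu_s(T)=O(s^{-a})\text{ as }s\to0\}$.

By (1.1), $w(T+T')\le\max(w(T),w(T'))$, and multiplication by a bounded matrix does not raise the order.

Let $D^+$ be the partial inverse of $D$, so that $DD^+$ and $D^+D$ are the two support projections of $D$. Its singular values are the inverses of the nonzero singular values of $D$. Hence $\mu_s(D^+)=O(s^{-a})$ if and only if $F(\lambda)=O(\lambda^{1/a})$, and
$$\alpha_2(G)=1/w(D^+).\tag{1.2}$$

### 1.2 Operators attached to subgroups

An element $g$ of infinite order has Haar measure on the circle as spectral measure. For $0<s<1$ let $e_s=e_s(g)$ be its spectral projection for the arc of measure $s$ centred at $1$. Put $f_s=f_s(g)=(1-e_s)(1-g)^{-1}$. Then
$$\|(1-g)e_s\|\le\pi s,\qquad \|f_s\|\le s^{-1},\qquad \|f_s\|_2^2\le s^{-1}.\tag{1.3}$$
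The Fourier coefficients of $e_s=\sum\hat e(n)g^n$ satisfy $|\hat e(n)|\le s$ and $\sum|\hat e(n)|^2=s$.

Suppose that $V\cap V'=1$, that $A\in\mathcal N(V)$, and that $B$ is a row over $\mathcal N(V')$. The products $vv'$ with $v\in V$, $v'\in V'$ are distinct, so
$$\|AB\|_2=\|A\|_2\|B\|_2.\tag{1.4}$$

**Lemma 1.2.** *(1) If $g$ has infinite order, then $w((1-g)^{-1})=1$. If $u,v$ generate $\mathbb Z^2$, then $w((1-u)^{-1}(1-v)^{-1})\le1$.*

*(2) If $\langle g,h\rangle$ is not amenable, there are $A,A'\in\mathcal N(G)$ with $A(1-g)+A'(1-h)=1$. Hence $w(T)\le\max\{w((1-g)T),w((1-h)T)\}$ for every row $T$.*

*(3) Let $T$ be a bounded row with $\|e_s(g)T\|_2^2\ge cs$ for small $s$, where $c>0$. Then there is $c'>0$ such that $\mu_{c's}(e_s(1-g)^{-1}T)\ge c'/s$ for small $s$.*

*Proof.* (1) The first claim is clear. For the second, the set where $|1-z||1-z'|<\lambda$ has measure $O(\lambda\log(1/\lambda))$ in the torus.

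(2) By Kesten's criterion, $(1-g)^*(1-g)+(1-h)^*(1-h)$ is invertible.

(3) The row $e_sT$ has rank at most $s$, so $cs\le u\|T\|^2+s\mu_u(e_sT)^2$ for all $u>0$. For $u=cs/(2\|T\|^2)$ this gives $\mu_u(e_sT)^2\ge c/2$. Now use the first inequality in (1.3). ♢

**Proposition 1.3.** *Let $g$ have infinite order and let $\langle g\rangle\cap V=1$. If $Y\in\mathcal U(V)$ and $w(Y)\le a$ with $a\ge1/2$, then $w((1-g)^{-1}Y)\le a+1/2$.*

*Proof.* Fix $a'>a$. Let $p$ be the spectral projection of $|Y|$ for $[0,\mu_s(Y)]$. Then $\operatorname{tr}(1-p)\le s$ and
$$\|Yp\|_2^2\le\int_0^1\min(\mu_u(Y),\mu_s(Y))^2\,du\le Cs^{1-2a'}.$$
By (1.3) and (1.4), $\|f_sYp\|_2^2\le Cs^{-2a'}$. The operators $(1-g)^{-1}Y$ and $f_sYp$ differ by one of rank at most $2s$. Therefore
$$\mu_{3s}((1-g)^{-1}Y)\le s^{-1/2}\|f_sYp\|_2=O(s^{-a'-1/2}).\qquad♢$$

## 2. Rays and their fillings

### 2.1 Rays

Let $C_p$ be the integral cellular chains of $\tilde X$; we call them *finite* chains. After lifts of the cells are chosen, the elements of $\mathcal U(G)\otimes_{\mathbb ZG}C_p$ are rows. The boundary maps are right multiplications by matrices $D_1$ and $D=D_2$. A *filling* of a 1-cycle $z$ is a 2-chain $S$ with $\partial S=z$. Every finite cycle has a finite filling.

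**Definition 2.1.** Let $g$ have infinite order and let $p$ be a vertex of $\tilde X$. A *$g$-ray from $p$* is a chain $\xi=(1-g)^{-1}\gamma$, where $\gamma\in C_1$ and $\partial\gamma=gp-p$. Thus $\partial\xi=-p$. A *$(g,h)$-cycle* is the difference of a $g$-ray and an $h$-ray from the same vertex.

The following properties are immediate.

(R1) Two $g$-rays from $p$ differ by $\partial((1-g)^{-1}c)$ with $c\in C_2$.

(R2) A $g$-ray is a $g^m$-ray for all $m\ne0$.

(R3) Let $\xi$ be a $g$-ray from $p$. Then $x\xi$ is an $xgx^{-1}$-ray from $xp$. If $\eta\in C_1$ and $\partial\eta=p-q$, then $\eta+\xi$ is a $g$-ray from $q$.

By (R1) and (R3), two $(g,h)$-cycles differ by the boundary of a chain
$$(1-g)^{-1}c+(1-h)^{-1}c',\qquad c,c'\in C_2,\tag{2.1}$$
and this chain has order at most $1$.

Let $\xi$ be a $t$-ray from $p$, let $g$ have infinite order, and let $\gamma\in C_1$ satisfy $\partial\gamma=gp-p$. Then $z=\gamma+g\xi-\xi$ is a $(gtg^{-1},t)$-cycle, and
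$$(1-g)^{-1}z=(1-g)^{-1}\gamma-\xi\quad\text{is a }(g,t)\text{-cycle}.\tag{2.2}$$

**Proposition 2.2.** *If $g\sim_nh$, then every $(g,h)$-cycle has a filling of order at most $(n+1)/2$.*

*Proof.* Let $\mathcal C$ be a $\sim_n$-class. Call a subgroup *adapted* to $\mathcal C$ if it contains elements of infinite order and all of these lie in $\mathcal C$. An adapted subgroup stabilizes $\mathcal C$ under conjugation. Let $M_n(\mathcal C)$ be the group of finite sums $\sum Y_jc_j$, where $c_j\in C_2$, $Y_j\in\mathcal U(V_j)$ with $V_j$ adapted, and $w(Y_j)\le(n+1)/2$.

We prove by induction on $n$ that every $(g,h)$-cycle with $g,h\in\mathcal C$ lies in $\partial M_n(\mathcal C)$. The chains (2.1) lie in $M_n(\mathcal C)$, and cycles add along a sequence of elements. So it suffices to treat one cycle for each generating pair in (D1) or (D2).

Let $n=1$, and let $u,v$ be commuting nonzero powers of $g,h$. If $u$ and $v$ have a common nonzero power, apply (R2) and (R1). Otherwise $\langle u,v\rangle\cong\mathbb Z^2$, and this subgroup is adapted. Take rays $(1-u)^{-1}\gamma_u$ and $(1-v)^{-1}\gamma_v$ from one vertex. The finite cycle $(1-v)\gamma_u-(1-u)\gamma_v$ has a finite filling $c$. The difference of the two rays is then filled by $(1-u)^{-1}(1-v)^{-1}c$, which lies in $M_1(\mathcal C)$ by Lemma 1.2(1). By (R2) and (R1) this settles the pair $(g,h)$.

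Now let $gtg^{-1}\sim_nt$. Let $\mathcal C\subset\mathcal C'$ be the classes of $t$ for $\sim_n$ and $\sim_{n+1}$. The stabilizer $K$ of $\mathcal C$ contains $g$, and by (D2) it is adapted to $\mathcal C'$. If $g\in\mathcal C$, we are done by induction.

If $g\notin\mathcal C$, then no nonzero power of $g$ lies in $\mathcal C$. So $\langle g\rangle\cap V=1$ for every $V$ adapted to $\mathcal C$. By induction, the cycle $z$ in (2.2) has a filling $\sum Y_jc_j\in M_n(\mathcal C)$. Then $\sum(1-g)^{-1}Y_jc_j$ fills a $(g,t)$-cycle. Its coefficients lie in $\mathcal U(K)$, and by Proposition 1.3 they have order at most $(n+2)/2$. ♢

### 2.2 Proof of Theorem 1

Let $t$ be as in the definition of depth. Choose a $t$-ray $\xi_p$ from each basis vertex $p$, and let $\Xi$ be the matrix with these rows. Consider a basis edge $\epsilon$ from $xp$ to $x'p'$. The corresponding row of $1+D_1\Xi$ is
$$\epsilon+x'\xi_{p'}-x\xi_p ,$$
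which is an $(x'tx'^{-1},xtx^{-1})$-cycle. By Proposition 2.2 there is a matrix $H$ with $HD=1+D_1\Xi$ and $w(H)\le(n+1)/2$.

Since $DD_1=0$, we have $DHD=D$. Hence $D^+=(D^+D)H(DD^+)$, and $w(D^+)\le(n+1)/2$. Now apply (1.2). ♢

Corollary 1 follows, because $\alpha_4=\alpha_1\geq 1$ and $\alpha_3=\alpha_2$ for a closed 4-manifold.

## 3. Lower estimates

### 3.1 The difference of two rays

**Lemma 3.1.** *If $\langle g\rangle\cap\langle h\rangle=1$, then every $(g,h)$-cycle has order at least $1$. So does each of its fillings.*

*Proof.* Write the cycle as $\xi-\xi'$, with $\xi=(1-g)^{-1}\gamma$ and $\xi'=(1-h)^{-1}\gamma'$. Write $\gamma=\sum q_j(g)\epsilon_j$, where the $q_j$ are Laurent polynomials and the edges $\epsilon_j$ lie in distinct $\langle g\rangle$-orbits.

Some $q_j(1)$ is nonzero, since otherwise $\xi$ would be a finite chain with boundary $-p$. Hence $\|e_s(g)\gamma\|_2^2\ge cs$ for small $s$. Lemma 1.2(3) gives $\mu_{c's}(e_s(g)\xi)\ge c'/s$.

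Put $\varepsilon=c'/4$. Up to rank $\varepsilon s$, the chain $e_s(g)\xi'$ equals $e_s(g)f_{\varepsilon s}(h)\gamma'$. By (1.3) and (1.4), the $2$-norm of the latter stays bounded as $s\to0$. Therefore $\mu_{c's/2}(e_s(g)\xi')=O(s^{-1/2})$.

By (1.1), $\mu_{c's/2}(\xi-\xi')\ge c'/(2s)$ for small $s$. The statement about fillings follows because $D$ is bounded. ♢

### 3.2 Sums over cosets

In the rest of this section $V\le G$ contains an element of infinite order, $x_1V,\dots,x_kV$ are distinct cosets, and $Y_1,\dots,Y_k$ are rows of the same length over $\mathcal U(V)$. Put
$$Y=\sum x_iY_i,\qquad Z=\Big(\sum Y_i^*Y_i\Big)^{1/2}.$$
Then $\mu_s(Z)\ge\mu_s(Y_i)$ for each $i$.

Suppose that $\mu_s(Z)>0$. The spectral projection $Q$ of $Z$ for $[\mu_s(Z),\infty)$ has trace at least $s$. Matrix algebras over $\mathcal N(V)$ have no minimal projections, so there is a projection $P\le Q$ over $\mathcal N(V)$ of trace $s$. Put
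$$B=(ZQ)^+P,\qquad W_i=Y_iB,\qquad W=YB=\sum x_iW_i .$$
Then $\sum W_i^*W_i=P$, and
$$\|B\|\le\mu_s(Z)^{-1},\qquad\|W\|^2\le k,\qquad\|W\|_2^2=s,\qquad\operatorname{rank}W\le s.\tag{3.1}$$
Moreover,
$$\operatorname{tr}(W^*yW)=0\quad\text{unless }yx_iV=x_jV\text{ for some }i,j.\tag{3.2}$$

**Proposition 3.2.** *Let $g$ and $h$ have infinite order. Assume that only finitely many powers of each carry one of the cosets $x_iV$ to one of them. Suppose that $Y=T+T'+L$, where*
$$w((1-g)T)<a,\qquad w((1-h)T')<a,\qquad w(L)<a .$$
*If $\langle g,h\rangle$ is not amenable, then $w(Y_i)<a$ for all $i$. The same conclusion holds if $T'=0$, with no condition on $h$, and if $T=T'=0$, with no condition on $g$ or $h$.*

*Proof.* Choose $a'<a$ larger than the three orders, and put $\delta=(a-a')/3$. Suppose that some $w(Y_i)\ge a$. Then $\mu_s(Z)\ge s^{-a+\delta}$ along a sequence $s\to0$, and we work along this sequence.

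Let $e=e_{s^\delta}(g)$ and $e'=e_{s^\delta}(h)$. Replace $e$ by $0$ if $T=0$, and $e'$ by $0$ if $T'=0$. Put $q=e\vee e'$.

We first show that $q\le C(e+e')$. Only the case $T,T'\ne0$ needs an argument. Let $v$ and $v'$ be unit vectors in the ranges of $e$ and $e'$. By Lemma 1.2(2) and (1.3),
$$1\le C(s^\delta+\|v-v'\|).$$
So $\|ee'\|$ stays bounded away from $1$, which gives the claim.

Expand $e$ and $e'$ in Fourier series. By (3.2) only a fixed finite number of terms contribute to $\operatorname{tr}(W^*(e+e')W)$, and each is at most $s^{1+\delta}$ in absolute value. Hence $\|qW\|_2^2\le Cs^{1+\delta}$. For every fixed $c>0$ we obtain $\mu_{cs}(qW)\to0$.

On the other hand, $(1-q)T=(1-q)f_{s^\delta}(g)(1-g)T$, and similarly for $T'$. By (1.3) and (3.1),
$$\mu_{cs}((1-q)W)=O(s^{-\delta}s^{-a'}s^{a-\delta})=O(s^\delta).$$
Thus $\mu_{2cs}(W)\to0$. But (3.1) gives $s\le2cks+s\mu_{2cs}(W)^2$. For $c=1/(4k)$ this is a contradiction. ♢

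### 3.3 Hyperbolic elements

**Proposition 3.3.** *Let $G$ act on a tree, and let $\chi:G\to\mathbb Z$ be a homomorphism. Let $g$ be hyperbolic, with translation length $\ell$ and $\chi(g)=1$. Assume that no nontrivial element of $G$ fixes pointwise a segment of length $\ell+1$ of the axis of $g$.*

*Let $V$ be a vertex stabilizer. Assume that the vertices $x_1V,\dots,x_kV$ lie in a set $I$ of $\ell$ consecutive vertices of the axis. If $w(Y_i)>0$, then*
$$w((1-g)^{-1}Y)\ge w(Y_i)+\tfrac12 .$$

*Proof.* Put $e=e_s(g)$ and $R=WW^*=\sum\hat R(r)r$. By (3.2), $\|eW\|_2^2=s^2$. We shall show that
$$\|eW\|_4^4=\operatorname{tr}(eReR)\le Cs^3.\tag{3.3}$$

Each $r$ with $\hat R(r)\ne0$ lies in some $x_iVx_j^{-1}$, so it carries a vertex of $I$ to a vertex of $I$. Suppose that $r$ and $r'$ have this property and that $g^nrg^{n'}r'=1$. Then there are $p_1,\dots,p_4\in I$ with $r'p_1=p_2$ and $rp_3=p_4$. It follows that $r$ maps the segment $[p_3,g^{n'}p_2]$ of the axis onto the segment $J=[p_4,g^{-n}p_1]$. In particular $\big||n|-|n'|\big|\le2$.

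Assume that $|n'|\ge4$. Then $J$ has length at least $3\ell$, and it lies in the axes of both $g$ and $rgr^{-1}$. One of the two elements $g^{\mp1}rgr^{-1}$ therefore fixes a segment of the axis of length $2\ell\geq\ell+1$, and so it is trivial. Applying $\chi$ shows that $rgr^{-1}=g$.

So $r$ translates the axis, by an amount $j$ with $|j|<\ell$. The element $r^\ell g^{-j}$ fixes the axis and is trivial. Hence $\ell\chi(r)=j$, which forces $j=0$ and $r=1$. Then $r'=g^{-n-n'}$ carries a vertex of $I$ into $I$. Thus $n=-n'$ and $r'=1$.

Now expand
$$\operatorname{tr}(eReR)=\sum_{n,n'}\hat e(n)\hat e(n')\operatorname{tr}(g^nRg^{n'}R).$$
The terms with $|n'|\ge4$ contribute at most $\sum|\hat e(n)|^2\hat R(1)^2=s^3$. Only boundedly many other terms are nonzero, and each is at most $s^2\|R\|_2^2\le ks^3$ in absolute value. This proves (3.3).

The row $eW$ has rank at most $s$. By the Cauchy–Schwarz inequality and (3.3), for all $u>0$,
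$$s^2\le(Cus^3)^{1/2}+s\,\mu_u(eW)^2 .$$
For $u=s/(4C)$ we get $\mu_u(eW)^2\ge s/2$. Finally, $eW=(1-g)e\cdot(1-g)^{-1}Y\cdot B$. By (1.3) and (3.1),
$$\mu_{s/(4C)}((1-g)^{-1}Y)\ge(\pi\sqrt2)^{-1}s^{-1/2}\mu_s(Y_i)$$
for all small $s$. ♢

## 4. Triangular graph maps

### 4.1 The mapping torus and its splitting

Let $\Gamma$ be a finite connected graph with edges $E_1,\dots,E_m$. A map $f:\Gamma\to\Gamma$ is *triangular* if it fixes all vertices and $f(E_i)=u_i'E_iu_i$ for each $i$. Here $u_i$ and $u_i'$ are closed, possibly trivial, paths in the edges $E_1,\dots,E_{i-1}$.

Let $X$ be the mapping torus of $f$. It has a vertical loop over each vertex and a face over each edge. Its fundamental group is $G=\mathbb F\rtimes\mathbb Z$, with $\mathbb F=\pi_1\Gamma$. Let $\chi:G\to\mathbb Z$ be the height homomorphism and put $G_1=\chi^{-1}(1)$. We orient the vertical direction so that $x\mapsto g^{-1}xg$ represents the outer class of $f$ for each $g\in G_1$.

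The $L_2$-Betti numbers of $X$ vanish [Lü, Theorem 1.39]. So its chain complex over $\mathcal U(G)$ is exact, and every 1-cycle $z$ has a unique filling, namely $zD^+$.

At each integer height, $\tilde X$ contains a copy of the tree $\tilde\Gamma$, which we call a *level*. Let $|\cdot|$ be a word length on $\mathbb F$, and measure distances within levels. For vertices $p,q$ of level $0$ and $g,h\in G_1$,
$$1+\operatorname{dist}(g^Np,h^Nq)\asymp1+|g^{-N}h^N| .\tag{4.1}$$

Remove from $X$ the open edge $E_m$ and the open face over it. What remains consists of one or two mapping tori of triangular maps with fewer edges. The removed annulus is attached along two loops of height one. Let $\mathcal T$ be the Bass–Serre tree of this splitting.

A vertex $v$ of $\mathcal T$ corresponds to a subcomplex $\tilde X_v$ with stabilizer $G_v$. An edge $e$ corresponds to a strip, whose stabilizer is generated by an element $t_e\in G_1$. The strip meets each level in exactly one edge, which we call a *rung*. The group $\mathbb F$ acts on $\mathcal T$ with trivial edge stabilizers.

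Let $v_0,e_1,v_1,\dots,e_k,v_k$ be a geodesic in $\mathcal T$. Put $t_i=t_{e_i}$ for $1\le i\le k$, and let $t_0\in G_{v_0}$ and $t_{k+1}\in G_{v_k}$ have height one. Choose a rung $\rho_i$ of $e_i$, oriented along the geodesic, and let $c_i$ be the face above it, suitably oriented. The two sides of the strip give $t_i$-rays $\xi_i^-$ in $\tilde X_{v_{i-1}}$ and $\xi_i^+$ in $\tilde X_{v_i}$, with
$$\xi_i^--\rho_i-\xi_i^+=\partial\big((1-t_i)^{-1}c_i\big).$$
Choose also a $t_0$-ray $\xi_0^+$ in $\tilde X_{v_0}$ and a $t_{k+1}$-ray $\xi_{k+1}^-$ in $\tilde X_{v_k}$. Let $\eta_i$ be a path in $\tilde X_{v_i}$ from the origin of $\xi_i^+$ to the origin of $\xi_{i+1}^-$. Let $S_i$ be the filling in $\tilde X_{v_i}$ of the $(t_i,t_{i+1})$-cycle $\xi_i^+-\eta_i-\xi_{i+1}^-$. Then
$$\sum_{i=0}^kS_i+\sum_{i=1}^k(1-t_i)^{-1}c_i\tag{4.2}$$
fills the $(t_0,t_{k+1})$-cycle $\xi_0^+-\eta-\xi_{k+1}^-$, where $\eta=\sum\eta_i+\sum\rho_i$.

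Fix a vertex $v$ of $\mathcal T$ and put $V=G_v$. Lift the faces of the corresponding smaller mapping torus to $\tilde X_v$, and keep only the coordinates belonging to these faces. This restriction is right multiplication by a projection. It turns (4.2) into a sum $\sum x_iY_i$ as in section 3.2. There is one term for each vertex $v_i=x_iv$ in the orbit of $v$, and $w(Y_i)=w(S_i)$.

### 4.2 Growth and order

**Proposition 4.1.** *For any $g,h\in G_1$ there is an integer $\kappa=\kappa(g,h)\ge0$ with the following properties.*

*(1) $1+|g^{-N}h^N|\asymp N^\kappa$ for $N\ge1$, and $\kappa=0$ only if $g=h$.*

*(2) If $\kappa\ge1$, then $g\sim_\kappa h$.*

*(3) If $\kappa\ge1$, the filling of every $(g,h)$-cycle has order $(\kappa+1)/2$.*

We first record two consequences of (1), for distinct $g,h\in G_1$.

(G1) $\langle g\rangle\cap\langle h\rangle=1$.

(G2) If $g$ and $h$ do not commute, then $\langle g,h\rangle$ is not amenable.

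For (G1), a common power has the form $g^N=h^N$, and for $N\neq0$ this would force $\kappa=0$. For (G2), put $u=g^{-1}h$. If $\langle g,h\rangle$ were amenable, its intersection with $\mathbb F$ would be cyclic, so $g^{-1}ug=u^{\pm1}$. The plus sign means that $g$ and $h$ commute. The minus sign gives $h^2=g^2$, contrary to (G1).

*Proof of Proposition 4.1.* We use induction on the number of edges of $\Gamma$. If there are none, $G_1$ has one element. So assume the proposition for all vertex groups of $\mathcal T$.

*Step 1: definition of $\kappa$.* If $g$ and $h$ commute, then $g^{-N}h^N=(g^{-1}h)^N$. In that case (1) and (2) hold with $\kappa=0$ or $\kappa=1$. Assume from now on that they do not commute. If both are hyperbolic on $\mathcal T$, their attracting ends differ. Otherwise their commutator would be an element of $\mathbb F$ fixing an edge.

If $g$ is elliptic, let $v_g$ be a fixed vertex, and put $g'=g$ and $\kappa_g=0$.

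If $g$ is hyperbolic, let $v_g$ be a vertex of its axis. Let $e_g$ be the edge of the axis leaving $v_g$ in the direction of translation. Put $g'=t_{e_g}$ and
$$\kappa_g=1+\max\kappa(t_e,t_{e'}).$$
The maximum is over consecutive edges $e,e'$ of the axis, and $\kappa$ is computed in the group of their common vertex.

Do the same for $h$. Choose $v_g$ and $v_h$ so far along the axes that $[v_g,v_h]$, together with the forward half-axes issuing from its ends, is a geodesic. Apply the notation of section 4.1 to $[v_g,v_h]$, with $t_0=g'$ and $t_{k+1}=h'$. Put
$$\kappa_0=\max_{0\le i\le k}\kappa(t_i,t_{i+1}),\qquad\kappa=\max(\kappa_g,\kappa_0,\kappa_h).$$
If $\kappa=0$, both elements are elliptic and $g=t_1=\dots=h$. So in the present case $\kappa\ge1$.

*Step 2: proof of (1).* Take $p\in\tilde X_{v_g}$ and $q\in\tilde X_{v_h}$ at level $0$. The geodesic at level $N$ from $g^Np$ to $h^Nq$ follows the geodesic of $\mathcal T$ from $g^Nv_g$ to $h^Nv_h$. It crosses one rung for each edge.

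The rung of $e$ at level $N$ is the image under $t_e^N$ of its rung at level $0$. By (4.1) and induction, the passage from an edge $e$ to the next edge $e'$, counted with one rung, has length $\asymp(1+N)^{\kappa(t_e,t_{e'})}$. The same holds at an elliptic end, with $g$ or $h$ in place of $t_e$. Thus the vertices of $[v_g,v_h]$ contribute $\asymp N^{\kappa_0}$, after adding $1$.

Suppose that $g$ is hyperbolic. The $j$-th period of its axis, seen at level $N$, is isometric to the initial period at level $N-j$. The last vertex space contributes a bounded amount. So the axis contributes
$$\asymp\sum_{j=0}^{N-1}(1+N-j)^{\kappa_g-1}\asymp N^{\kappa_g}.$$
The same holds for $h$. Adding these contributions proves (1).

*Step 3: proof of (2).* By induction $g'\sim_\kappa h'$. Suppose that $g$ is hyperbolic. Following the axis from $e_g$ to $ge_g$, we find
$$gg'g^{-1}=g'\ \text{ if }\kappa_g=1,\qquad gg'g^{-1}\sim_{\kappa_g-1}g'\ \text{ if }\kappa_g\ge2.\tag{4.3}$$
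In both cases $g\sim_{\kappa_g}g'$. The same holds for $h$, so $g\sim_\kappa h$.

*Step 4: proof of (3).* Put $a=(\kappa+1)/2$. By Proposition 2.2 the order is at most $a$. If $\kappa=1$, equality follows from (G1) and Lemma 3.1; this also covers commuting pairs. Let $\kappa\ge2$, and suppose that the order is less than $a$. Since $a>1$, by (2.1) this does not depend on the choice of the cycle.

Let $g$ be hyperbolic, with translation length $\ell$. Apply (4.2) to the segment of the axis from the terminal vertex of $e_g$ to its translate under $g$. As first ray take the side $\xi$ of the strip $e_g$. Choose the last rung so that $\xi_\ell^+=g\xi$, and take $g\xi$ as the last ray, with $\eta_\ell=0$. Then $S_\ell=0$.

We obtain a filling $S_g'$ of $\xi-\eta-g\xi$, whose vertex terms lie over $\ell$ consecutive vertices of the axis. The chain
$$T_g=-(1-g)^{-1}S'_g$$
fills the $(g,g')$-cycle $(1-g)^{-1}\eta-\xi$. By (4.3) and Proposition 2.2,
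$$w((1-g)T_g)\le\max(1,\kappa_g/2)<a .$$
If $g$ is elliptic, put $T_g=0$. Define $T_h$ in the same way, and let $T_0$ be the chain (4.2) for $[v_g,v_h]$. Up to chains of order at most $1$, the sum $T_g+T_0-T_h$ fills a $(g,h)$-cycle. Hence
$$w(T_g+T_0-T_h)<a.\tag{4.4}$$

Restrict (4.4) to the faces of each vertex type in turn, and apply Proposition 3.2. Its hypotheses hold because a hyperbolic element has only finitely many powers carrying a given vertex to another, and because of (G2). It shows that every vertex term of $T_0$ has order less than $a$. Thus $w(T_0)<a$, and by induction $\kappa_0<\kappa$.

It follows that $w(T_g-T_h)<a$. If only one of $g,h$ is hyperbolic, then $T_g$ and $T_h$ both have order less than $a$. If both are hyperbolic, then $(1-g)T_g$ and $(1-h)T_g$ have order less than $a$. By (G2) and Lemma 1.2(2) we reach the same conclusion.

Since $\kappa_0<\kappa$, we may assume that $\kappa_g=\kappa$. Then two consecutive edges $e,e'$ of the axis of $g$ satisfy $\kappa(t_e,t_{e'})=\kappa-1\ge1$. By (G1) their stabilizers intersect trivially. Every segment of the axis of length $\ell+1$ contains a translate of this pair, so Proposition 3.3 applies.

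By induction, the corresponding vertex term of $S_g'$ has order $\kappa/2$. Restricting to its vertex type, we obtain $w(T_g)\ge\kappa/2+1/2=a$. This is a contradiction. ♢

## 5. Proof of Theorem 2

We use the following theorem of Bestvina, Feighn and Handel ([BFH1, §5.7] and [BFH2, Theorem 1.1]): *every polynomially growing outer automorphism of a finitely generated free group has a positive power which is represented by a triangular map.*

Passing to a power changes neither $d$ nor $\alpha_2$. So we may assume that $G$ is as in section 4. Put $\beta=w(D^+)$ and $n=\max(d,1)$. By (1.2) we must show that $\beta=(n+1)/2$.

### 5.1 A central element and the upper bound

**Lemma 5.1.** *Some $t\in G_1$ commutes with two elements $u_1,u_2$ which generate a free subgroup of rank two in $\mathbb F$.*

*Proof.* Add the edges of $\Gamma$ in order, until a component with non-abelian fundamental group first appears. Split the mapping torus of this component along its last edge. For every vertex $v$ of the resulting tree, $G_v\cap\mathbb F$ is infinite cyclic. By (G2), $G_v$ is abelian.

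If $e$ joins $v$ to $v'$, then $t_e$ centralizes $G_v\cap\mathbb F$ and $G_{v'}\cap\mathbb F$. These two groups generate their free product, because $\mathbb F$ has trivial edge stabilizers. ♢

Fix such $t,u_1,u_2$, and put $\psi(x)=t^{-1}xt$. By Proposition 4.1(1),
$$1+|\psi^N(x)|\asymp N^{\kappa(xtx^{-1},t)}\qquad(x\in\mathbb F).$$

**Lemma 5.2.** $\max_{x\in\mathbb F}\kappa(xtx^{-1},t)=d$.

*Proof.* Since $\|y\|\le|y|$ for the length given by a basis, the supremum is at least $d$. For the converse we work in the Cayley tree of $\mathbb F$. Let $A_y$ denote the axis of $y\ne1$. If $A_y$ and $A_{u_i}$ are disjoint, then
$$\|yu_i\|=\|y\|+\|u_i\|+2\operatorname{dist}(A_y,A_{u_i}).$$
Put $R=\|yu_1\|+\|yu_2\|+\operatorname{dist}(A_{u_1},A_{u_2})$. The line $A_y$ and the $R$-neighbourhoods of $A_{u_1}$ and $A_{u_2}$ are pairwise intersecting subtrees. So they have a common point.

The intersection $A_{u_1}\cap A_{u_2}$ is bounded, so this point is within $R+C$ of the identity, with $C$ independent of $y$. Hence $|y|\le\|y\|+2(R+C)$. Apply this to $y=\psi^N(x)$, noting that $yu_i=\psi^N(xu_i)$. We get $|\psi^N(x)|=O(N^d)$. ♢

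Every conjugate of $t$ has the form $xtx^{-1}$ with $x\in\mathbb F$. By Lemma 5.2 and Proposition 4.1(2), $G$ has depth at most $n$. Theorem 1 gives $\beta\le(n+1)/2$.

### 5.2 The lower bound

The filling of a bounded cycle $z$ is $zD^+$, so it has order at most $\beta$.

We first show that $\beta\ge1$. Let $\xi_i$ be the $u_i$-ray from a vertex $p$ within level $0$, and put $z=\xi_1-\xi_2$. By Lemma 3.1, $z\ne0$. For small $\varepsilon$ the projection
$$q=(1-e_\varepsilon(u_1))\wedge(1-e_\varepsilon(u_2))$$
makes $qz$ a nonzero bounded cycle, and $q$ commutes with $t$.

Let $\Phi$ be the lift of $f$ which slides level $0$ to level $1$. Both $\Phi\xi_i$ and $t\xi_i$ are $u_i$-rays in level $1$, and in a tree a ray is determined by its origin. So they differ by the path from $\Phi p$ to $tp$, which does not depend on $i$. Hence $\Phi z=tz$.

Let $T$ be the 2-chain obtained from $qz$ by replacing each edge with the face above it. Then $\partial T=qz-\Phi(qz)=(1-t)qz$, so $(1-t)^{-1}T$ fills $qz$. Lift the faces of $X$ to faces above level $0$. Then $T$ is a nonzero row over $\mathcal N(\mathbb F)$, and (1.4) gives $\|e_s(t)T\|_2^2=s\|T\|_2^2$. By Lemma 1.2(3), the filling has order at least $1$. Thus $\beta\ge1$, which proves the theorem for $d\le1$.

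Now let $d\ge2$. For each $x\in\mathbb F$ choose a finite chain $\gamma_x$ with $\partial\gamma_x=xp-p$. Take $A,A'$ as in Lemma 1.2(2) for $u_1,u_2$. Then $\zeta=A\gamma_{u_1}+A'\gamma_{u_2}$ is a bounded chain with $\partial\zeta=-p$. Let $\xi$ be a $t$-ray from $p$, and let $\Sigma$ be the filling of $\xi-\zeta$.

The cycle $\gamma_x+(x-1)\zeta$ is bounded, so its filling $\Theta_x$ has order at most $\beta$. The $(xtx^{-1},t)$-cycle $\gamma_x+(x-1)\xi$ is filled by
$$\Theta_x+(x-1)\Sigma .\tag{5.1}$$

For $x=u_i$ this is a $(t,t)$-cycle. By (2.1), its filling has order at most $1\le\beta$. Hence $w((1-u_i)\Sigma)\le\beta$ for $i=1,2$, and Lemma 1.2(2) gives $w(\Sigma)\le\beta$. So (5.1) has order at most $\beta$ for every $x\in\mathbb F$.

By Lemma 5.2 there is an $x$ with $\kappa(xtx^{-1},t)=d$. For this $x$, Proposition 4.1(3) shows that (5.1) has order $(d+1)/2$. Therefore $\beta\ge(d+1)/2$. This proves Theorem 2. ♢

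### 5.3 Proof of Corollary 2

The automorphism defining $H_k$ is a triangular map of a rose. The word $\phi^N(a_i)$ is positive and has length $\sum_{j<i}\binom Nj$. So $d=k-1$, and $\alpha_2(H_k)=2/k$ by Theorem 2. The depth is at most $k-1$ by section 5.1, and it is at least $k-1$ by Theorem 1.

The group $H_k$ is not amenable, so the Laplacian on functions has a spectral gap. Its first $L_2$-Betti number is zero. The analytic and combinatorial spectral density functions are dilatationally equivalent near zero [Lü, Theorem 2.68]. Hence the spectral density function of $\Delta_1$ is dilatationally equivalent to $F(\sqrt\lambda)$ near zero. The statement on the heat trace follows by taking the Laplace transform. ♢

## References

[BDM] J. Behrstock, C. Druţu, L. Mosher, *Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity*, Math. Ann. 344 (2009).

[BFH1] M. Bestvina, M. Feighn, M. Handel, *The Tits alternative for* $\mathrm{Out}(F_n)$ *I: Dynamics of exponentially-growing automorphisms*, Ann. of Math. 151 (2000).

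[BFH2] M. Bestvina, M. Feighn, M. Handel, *The Tits alternative for* $\mathrm{Out}(F_n)$ *II: A Kolchin type theorem*, Ann. of Math. 161 (2005).

[BFKM] D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald, *Analytic and Reidemeister torsion for representations in finite type Hilbert modules*, Geom. Funct. Anal. 6 (1996).

[DR] W. Dison, T. Riley, *Hydra groups*, Comment. Math. Helv. 88 (2013).

[ES] G. Elek, E. Szabó, *Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property*, Math. Ann. 332 (2005).

[FK] T. Fack, H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986).

[Gr] Ł. Grabowski, *Group ring elements with large spectral density*, Math. Ann. 363 (2015).

[Ha] M. Hagen, *A remark on thickness of free-by-cyclic groups*, Illinois J. Math. 63 (2019).

[HS] U. Haagerup, H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007).

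[KV] M. Kotowski, B. Virág, *Dyson's spike for random Schroedinger operators and Novikov–Shubin invariants of groups*, Comm. Math. Phys. 352 (2017).

[LL] J. Lott, W. Lück, *$L^2$-topological invariants of 3-manifolds*, Invent. Math. 120 (1995).

[LRS] W. Lück, H. Reich, T. Schick, *Novikov–Shubin invariants for arbitrary group actions and their positivity*, Contemp. Math. 231 (1999).

[Lü] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[Ma] N. Macura, *Detour functions and quasi-isometries*, Q. J. Math. 53 (2002).

[OA] OpenAI, *A counterexample to the group-ring determinant conjecture*, preprint, September 2026.

[PT] J. Peterson, A. Thom, *Group cocycles and the ring of affiliated operators*, Invent. Math. 185 (2011).
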